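\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,textheight=660pt,textwidth=445pt]{geometry}

\title{On strong expansions of $p$-adic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Fact}[Thm]{Fact}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rmk}[Thm]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Qp}{\mathbb Q_p}
\newcommand{\Zp}{\mathbb Z_p}
\newcommand{\K}{\mathcal K}
\newcommand{\M}{\mathbb M}
\newcommand{\Oo}{\mathcal O}
\newcommand{\mm}{\mathfrak m}
\newcommand{\sq}{\subseteq}

\begin{document}
\maketitle

\begin{abstract}
Dolich and Goodrick showed that the closed sets definable in an expansion of
the real field of finite burden generate an o-minimal structure. We solve the
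corresponding $p$-adic problem by classifying the strong expansions of
$p$-adic fields by closed sets.

Over $\Qp$, every such expansion is $P$-minimal. Over a finite extension $K$,
it comes from a $P$-minimal structure on a closed subfield $F$, and has dp-rank
$[K:F]$. The restriction to closed sets is necessary: we construct an expansion
of $\Qp$ of dp-rank 2 with a dense and codense definable subset of $\Zp$.
\end{abstract}

\section{Introduction}

In \cite{DG}, Dolich and Goodrick show that a definably complete ordered field
of finite burden has o-minimal open core. The \emph{open core} $\K^\circ$ of a
structure $\K$ is the reduct generated by its closed definable sets \cite{MS}.
Walsberg \cite{W} later classified the strongly dependent expansions of
$(\mathbb R,+,<)$ by closed sets, and And\'ujar Guerrero \cite{AG} extended
this to all strong expansions. (The class of strong structures, recalled in
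Section~\ref{sec:review}, contains those of finite dp-rank, those of finite
burden, and the strongly dependent ones.)

Much less has been known over the $p$-adics. The counterpart of o-minimality is
\emph{$P$-minimality} \cite{HM}: in every elementarily equivalent structure,
each definable subset of the field is semialgebraic. Simon and Walsberg
\cite{SW} prove that in a dp-minimal expansion of a finite extension $K$ of
$\Qp$, the definable subsets of $K$ itself are semialgebraic. They ask whether
a dp-minimal expansion of $\Qp$ must be $P$-minimal. Beyond dp-rank 1,
And\'ujar Guerrero \cite[Theorem~A]{AG} proves that the open core of an NTP$_2$
expansion of $\Qp$ defines only Boolean combinations of closed sets. This
leaves open which closed sets can occur.

We answer that question for strong structures.

\begin{Thm}\label{first-main}
The open core of any strong expansion of the field $\Qp$ is $P$-minimal.
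\end{Thm}

So for expansions of $\Qp$ by closed sets, strongness, finite burden, strong
dependence, dp-minimality and $P$-minimality are all the same condition.

Theorem~\ref{first-main} fails for a proper finite extension $K$ of $\Qp$,
since one can name a closed subfield. This is the only thing that can go wrong.

\begin{Thm}\label{second-main}
Let $K$ be a finite extension of $\Qp$, and let $\K$ be any expansion of the
field $K$. The following are equivalent:
\begin{enumerate}
\item $\K^\circ$ is strong.
\item $\K^\circ$ has finite dp-rank.
\item $\K$ defines no infinite discrete subset of $K$, and every subset of the
value group definable in $\K$ is definable in $(\Z,+,<)$.
\item There are a closed subfield $F\sq K$ and a $P$-minimal expansion
$\mathcal F$ of $F$ with the following property. If $d=[K:F]$ and we identify
$K$ with $F^d$ using a basis, then for each $n$ the $\K^\circ$-definable
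subsets of $K^n$ are exactly the $\mathcal F$-definable subsets of $F^{dn}$.
\end{enumerate}
When these conditions hold, $\K^\circ$ has dp-rank $[K:F]$.
\end{Thm}

Condition (3) involves no classification theory. The implication
(3)$\Rightarrow$(4) is a $p$-adic version of the theorem of Miller and
Speissegger \cite{MS}, that an expansion of the real line has o-minimal open
core if its definable open subsets of $\mathbb R$ have finitely many
components.

We can also say something about sets that are not closed.

\begin{Thm}\label{third-main}
A strong expansion of $\Qp$ is either $P$-minimal, or defines a set which is
dense and codense in a ball. The second case occurs in dp-rank 2: if $\partial$
is any non-zero derivation on $\Qp$, and
\[ R=\{x\in\Zp : \partial x\in\Zp\}, \]
then $(\Qp,+,\cdot,R)$ has dp-rank 2, and $R$ is dense and codense in $\Zp$.
\end{Thm}

The question of Simon and Walsberg is the rank 1 case, and has a positive
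answer (Remark~\ref{dp-min}). We do not classify the structures in the second
case of Theorem~\ref{third-main}.

The real arguments depend on connectedness at two points. A closed nowhere
dense subset of $\mathbb R$ has complementary intervals, whose midpoints form a
discrete set. And a subset of $\mathbb R$ with finite boundary is a finite
union of points and intervals. Neither statement has a $p$-adic analogue. For
example, the set of $x\in\Zp$ whose millionth digit is 0 has empty boundary.

Johnson and Yao \cite{JY} met a similar obstacle in their $p$-adic version of
the Peterzil--Steinhorn theorem \cite{PS}, and we follow their way around it.
They observe that if a definable set has arbitrarily large gaps, then one can
combine pieces of it taken at widely separated scales, recover each piece from
the result, and contradict a bound on dp-rank. Once the gaps are bounded, the
$\mu$-stabilizer \cite{PStar} of the set is a non-trivial group. In our
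setting, the gap argument gives condition (3) of Theorem~\ref{second-main}, and
the stabilizer of a closed set at a generic point gives the subfield $F$.

The second use of connectedness is harder to replace, because a strong
structure need not be NIP, and so no bound on dp-rank is available. We
substitute a counting argument. A definable family has at most exponentially
many members at each precision, while a pattern with small stabilizer occurs on
a set of exponentially small measure. Playing these bounds against each other
controls the clopen definable sets.

\subsection{Notation and conventions}

Throughout, $K$ is a finite extension of $\Qp$, with valuation
$v:K^\times\to\Z$ normalized to be onto, valuation ring $\Oo$, and residue
field of size $q$. We put $e=v(p)$. The Haar measure $\lambda$ on $K^n$ is
normalized by $\lambda(\Oo^n)=1$. We write $P_n$ for the group of non-zero
$n$-th powers.

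The symbol $\K$ denotes an expansion of the field $K$, and the value group is
treated as an extra sort. Definable sets may use parameters, and
``semialgebraic'' means definable in the pure field. A subset of a power of the
value group is \emph{Presburger} if it is definable using $+$ and $<$. The
Presburger subsets of a $\Z$-group $\Gamma$ are the finite unions of sets
$I\cap(c+n\Gamma)$, where $I$ is an interval and $n\geq1$. Their preimages
under $v$ are semialgebraic.

The ball $B(x,\gamma)=\{y:v(y-x)\geq\gamma\}$ has \emph{level} $\gamma$. Its
\emph{$k$-th descendants} are its subballs of level $\gamma+k$, and its
\emph{children} are its first descendants. A \emph{box} is a product of balls.
A set $X$ \emph{splits} a ball $B$ if $B$ meets both $X$ and its complement.
We say that $X$ is \emph{$k$-dense} in $B$ if it meets every $k$-th descendant
of $B$.

We will consider four conditions on $\K$.
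\begin{itemize}
\item[(P)] Every definable subset of $\Z$ is Presburger.
\item[(D)] Every discrete definable subset of $K$ is finite.
\item[(N)] Every nowhere dense definable subset of $K$ is finite.
\item[(I)] Every definable subset of $K$ with empty interior is finite.
\end{itemize}

\subsection{Outline}

Section~\ref{sec:review} collects the facts that we quote. In
Section~\ref{sec:gaps} we show that strong structures satisfy (P) and (D). In
Section~\ref{sec:stab} we use stabilizers to obtain (N), unless a subfield is
definable. In Section~\ref{sec:core} we deduce (I) for the open core.
Section~\ref{sec:thin} contains the counting argument, and
Section~\ref{sec:main} completes the classification. The example of dp-rank 2
is in Section~\ref{sec:example}.

\section{Review of strong theories}\label{sec:review}

\begin{Def}
An \emph{inp-pattern} of depth $\kappa$ consists of formulas $\phi_i(x,y_i)$,
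integers $k_i$, and parameters $c_{i,j}$, for $i<\kappa$ and $j<\omega$, such
that
\begin{itemize}
\item each row $\{\phi_i(x,c_{i,j}):j<\omega\}$ is $k_i$-inconsistent;
\item each path $\{\phi_i(x,c_{i,\eta(i)}):i<\kappa\}$ is consistent, for
$\eta:\kappa\to\omega$.
\end{itemize}
A structure is \emph{strong} if its theory has no inp-pattern of infinite
depth.
\end{Def}

Strongness passes to reducts and to interpretable structures. For dp-rank and
ict-patterns, see \cite[Chapter~4]{Simon}. Structures of finite dp-rank are
strong, and the dp-rank of a product of definable sets is the sum of their
dp-ranks.

\begin{Fact}[{\cite[Section~7]{ADHMS}}]\label{pmin-dp}
$P$-minimal expansions of finite extensions of $\Qp$ have dp-rank 1.
\end{Fact}

\begin{Fact}[{\cite[Corollary~2.20]{DG}}]\label{strong-Z}
Every set definable in a strong expansion of $(\Z,+,<)$ is Presburger.
\end{Fact}

\begin{Fact}[{\cite[Theorem~5.1]{MV}}]\label{MV}
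If every subset of $\Z$ definable in an expansion of $(\Z,+,<)$ is Presburger,
then so is every definable subset of every $\Z^k$.
\end{Fact}

In particular, (P) implies that any definable function $h:\N\to\N$ satisfies
$h(i)\leq C(i+1)$ for some constant $C$.

\section{Large gaps}\label{sec:gaps}

The next proof adapts the argument of \cite[Section~4]{JY}. A version for
ordered groups appears in \cite[Section~2.2]{DG}.

\begin{Prop}\label{gaps}
If $\K$ is strong, then it satisfies (P) and (D).
\end{Prop}

\begin{proof}
Condition (P) is Fact~\ref{strong-Z}. Suppose $D\sq K$ is definable, infinite
and discrete. Work in an $\aleph_1$-saturated elementary extension. There are
$\alpha<\beta$ in the value group such that
\[ D'=\{x\in D\cap B(0,\alpha) : D\cap B(x,\beta)=\{x\}\} \]
is infinite. Take $t$ with $v(t)=\beta-\alpha$. For $i<\omega$, put
$D_i=t^iD'$ and $\gamma_i=\alpha+i(\beta-\alpha)$. Then
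$D_i\sq B(0,\gamma_i)$, and distinct points of $D_i$ lie in distinct balls of
level $\gamma_{i+1}$. Let $\phi_i(x,c)$ be the formula
\[ x\in D_0+\cdots+D_{i-1}+B(c,\gamma_{i+1}). \]

Suppose $d_0+\cdots+d_i$ and $d'_0+\cdots+d'_i$ are congruent modulo
$B(0,\gamma_{i+1})$, where $d_j,d'_j\in D_j$. Reducing modulo $B(0,\gamma_1)$
gives $d_0=d_0'$. Continuing, we get $d_j=d_j'$ for all $j\leq i$. So the
formulas $\phi_i(x,c)$ for $c\in D_i$ are pairwise inconsistent.

On the other hand, if $c_i\in D_i$ for $i\leq n$, then $c_0+\cdots+c_n$
satisfies every $\phi_i(x,c_i)$ with $i\leq n$. We have an inp-pattern of
infinite depth, a contradiction.
\end{proof}

\section{Stabilizers and subfields}\label{sec:stab}

In this section we assume (P). Fix a non-empty definable set $Z\sq K$ which is
closed, nowhere dense, and has no isolated points. We will find a point at
which $Z$ has a tangent group, in the spirit of \cite{PS,JY}.

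For $x\in Z$, $r\geq1$ and $j\in\N$, let $H_{r,j}(x)$ be the image of
$p^{-j}(Z-x)\cap\Oo$ in the finite group $\Oo/p^r\Oo$.

\begin{Lemma}\label{generic-point}
There is $x\in Z$ such that for each $r\geq1$, the following hold for all
sufficiently large $j$:
\begin{enumerate}
\item $H_{r,j'}(y)=H_{r,j'}(x)$ for all $y\in Z\cap B(x,ej)$ and all $j'\in\N$.
\item $H_{r,j}(x)$ is a subgroup of $\Oo/p^r\Oo$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Fix $r$. The group $p^\Z(1+p^r\Oo)$ has finite index in $K^\times$, so it is a
finite union of cosets of some $P_n$, and is semialgebraic. In the definition
of $H_{r,j}(y)$ we may replace $p^j$ by any element of this group of valuation
$ej$. So for each $y\in Z$, the sequence $(H_{r,j}(y))_{j\in\N}$ is definable.
By (P) it is eventually periodic.

Thus only countably many sequences occur. The set of $y$ giving a particular
sequence is closed in $Z$, because each $H_{r,j}(y)$ is locally constant in
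$y$. By the Baire category theorem, the sequence is locally constant on a dense
open subset $U_r$ of $Z$. Any $x\in\bigcap_rU_r$ satisfies (1).

Take $j$ as in (1), and $u\in H_{r,j}(x)$. Then $u$ is the image of
$p^{-j}(y-x)$ for some $y\in Z\cap B(x,ej)$, and
\[ H_{r,j}(x)-u=H_{r,j}(y)=H_{r,j}(x). \]
As $0\in H_{r,j}(x)$, this proves (2).
\end{proof}

After a translation, we may assume that this point $x$ is $0$. Write $H_{r,j}$
for $H_{r,j}(0)$. For $m\geq1$ and $y,y'\in K^\times$, write $y\approx_m y'$ if
$v(y-y')\geq v(y)+m$. This is an equivalence relation, compatible with
multiplication.

\begin{Lemma}\label{tangent}
There is a $\Qp$-subspace $V$ of $K$, with $0\neq V\neq K$, such that for each
$m\geq1$ and all non-zero $y$ sufficiently close to $0$,
\begin{enumerate}
\item if $y\in Z$, then $y\approx_m y'$ for some $y'\in V$;
\item if $y\in V$, then $y\approx_m y'$ for some $y'\in Z$.
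\end{enumerate}
\end{Lemma}

\begin{proof}
For $u\in\Oo$, the definitions give
\begin{equation}\label{shift}
pu+p^{r+1}\Oo\in H_{r+1,j}\iff u+p^r\Oo\in H_{r,j+1}.
\end{equation}
The set $H_{r+1,j}$ maps onto $H_{r,j}$, and it is a group when $j$ is large.
By (\ref{shift}), it follows that $H_{r,j}\sq H_{r,j+1}$ for large $j$. So
$H_{r,j}$ is eventually equal to a fixed group $H_r$. The inverse limit $L$ of
the $H_r$ is a closed subgroup of $\Oo$ which maps onto each $H_r$. By
(\ref{shift}), if $u\in\Oo$ and $pu\in L$, then $u\in L$. Therefore
$L=V\cap\Oo$, where $V=\Qp L$.

Given $m$, take $r$ with $er\geq m+e$. Given $y$ close to $0$, let
$j=\lfloor v(y)/e\rfloor$. The sets $p^{-j}Z\cap\Oo$ and $L$ have the same
image modulo $p^r$, and $0\leq v(p^{-j}y)<e$. This gives (1) and (2).

Since $0$ is not isolated in $Z$, (1) shows that $V\neq0$. Suppose $V=K$. By
Lemma~\ref{generic-point}(1), there is $j_0$ such that $H_{1,j}(y)=\Oo/p\Oo$
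for all $j\geq j_0$ and $y\in Z\cap B(0,ej_0)$. By induction on $j$, the set
$Z$ meets every ball of level $ej$ in $B(0,ej_0)$. This is impossible, as $Z$
is nowhere dense.
\end{proof}

\begin{Prop}\label{subfield}
The stabilizer $F=\{a\in K:aV\sq V\}$ is a definable proper closed subfield of
$K$.
\end{Prop}

\begin{proof}
The set $F$ is a $\Qp$-subalgebra of $K$, hence a closed subfield. It is proper
because $0\neq V\neq K$. We claim that a non-zero $a$ lies in $F$ if and only
if the following first-order condition holds:
\begin{quote}
For every $m\geq1$ and every non-zero $y\in Z$ sufficiently close to $0$, there
is $y'\in Z$ with $ay\approx_m y'$.
\end{quote}
Suppose $a\in F$. By Lemma~\ref{tangent}, $y\approx_m u$ for some $u\in V$, and
$au\approx_m y'$ for some $y'\in Z$. So the condition holds.

Conversely, assume the condition, and take a non-zero $u\in V$. For large $j$
we have $p^ju\approx_m y$ and $ay\approx_m y'\approx_m u'$, with $y,y'\in Z$
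and $u'\in V$. Then $au\approx_m p^{-j}u'\in V$. As $m$ is arbitrary and $V$ is
closed, $au\in V$.
\end{proof}

\begin{Cor}\label{get-N}
If $\K$ satisfies (P) and (D), and defines no proper closed subfield of $K$,
then $\K$ satisfies (N).
\end{Cor}

\begin{proof}
Otherwise, take the closure of an infinite nowhere dense definable set. By (D)
it has finitely many isolated points. Removing them leaves a set $Z$ to which
Proposition~\ref{subfield} applies.
\end{proof}

\section{The open core}\label{sec:core}

In this section we assume (N). The method is that of \cite{MS}. For NTP$_2$
expansions of $\Qp$, the first assertion of Proposition~\ref{core} is contained
in \cite{AG}.

Call a set \emph{constructible} if it is a Boolean combination of closed
definable sets. Call $X\sq K^n$ a \emph{$D_\Sigma$-set} if $X=\bigcup_jX_j$ for
an increasing definable family $(X_j)_{j\in\N}$ of compact sets. Open and
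closed definable sets are $D_\Sigma$. The class of $D_\Sigma$-sets is closed
under finite unions, finite intersections, coordinate projections, and taking
fibers. In particular, it contains the constructible sets.

\begin{Lemma}\label{unary-DS}
A $D_\Sigma$-set $X\sq K$ with empty interior is finite.
\end{Lemma}

\begin{proof}
By (N), each $X_j$ is finite. If $X$ is infinite, then it is unbounded or has
an accumulation point. So for some $c$, it meets infinitely many of the spheres
$\{x:v(x-c)=\gamma\}$. In each such sphere, keep only the points of the first
$X_j$ that meets the sphere. The result is an infinite discrete definable set,
contradicting (N).
\end{proof}

\begin{Lemma}\label{DS}
The following hold for every $n\geq0$.
\begin{enumerate}
\item A $D_\Sigma$-subset of $K^n$ with empty interior is nowhere dense.
\item Let $X\sq K^n\times K^r$ be $D_\Sigma$, and suppose the fiber of $X$ over
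$a$ is finite for comeager many $a\in K^n$. Then there is a definable dense
open $U\sq K^n$ such that $X\cap(U\times K^r)$ is closed in $U\times K^r$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Part (1) is trivial for $n=0$. We first show that (1) for $n$ implies (2) for
$n$. Let $E_j$ be the projection of $X\setminus X_j$ to $K^n$. This is a
$D_\Sigma$-set, and $\bigcap_jE_j$ is meager. By (1), the set
$E_j\setminus\operatorname{int}(E_j)$ is nowhere dense. So if $E_j$ is dense in
a box, then it is comeager in that box. Consequently, in any given box, some
$E_j$ fails to be dense. Let $U$ be the union of the boxes that are disjoint
from some $E_j$. Then $U$ is definable, open and dense, and over each of these
boxes $X$ agrees with a compact set $X_j$.

Next we show that (2) for $n$ implies (1) for $n+1$. Let $X\sq K^n\times K$ be
$D_\Sigma$ with empty interior. Then $X$ is meager. By the Kuratowski--Ulam
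theorem, comeager many of its fibers are meager, hence finite by
Lemma~\ref{unary-DS}. By (2), $X$ is relatively closed in a dense open set.
Having empty interior, it is nowhere dense.
\end{proof}

\begin{Prop}\label{core}
Every $\K^\circ$-definable set is constructible, and $\K^\circ$ satisfies (I).
\end{Prop}

\begin{proof}
We show that every non-empty $D_\Sigma$-set $X\sq K^n$ is constructible. We use
induction on the largest $d$ such that some projection of $X$ to $d$
coordinates has interior.

Let $\pi$ be any projection to $d$ coordinates. Every projection of $X$ to
$d+1$ coordinates is meager. As in the previous proof, it follows that comeager
many fibers of $\pi|_X$ are finite. Lemma~\ref{DS}(2) gives a definable dense
open $U_\pi\sq K^d$ such that $X\cap\pi^{-1}(U_\pi)$ is locally closed, hence
constructible. The remainder $X\setminus\bigcup_\pi\pi^{-1}(U_\pi)$ is
$D_\Sigma$, and none of its projections to $d$ coordinates has interior. So it
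is empty, or constructible by induction.

It follows that constructible sets are closed under projections, so they are
exactly the $\K^\circ$-definable sets. Now (I) follows from
Lemma~\ref{unary-DS}.
\end{proof}

\section{Thin sets}\label{sec:thin}

In this section we assume (P) and (I). Note that by (I), every definable subset
of $K$ has finite boundary.

\subsection{Counting}

\begin{Lemma}\label{constant}
Let $X\sq K^n\times\Z$ be definable. Every box in $K^n$ contains a box on which
the fiber $X_z\sq\Z$ is independent of $z$.
\end{Lemma}

\begin{proof}
Suppose $n=1$. There are only countably many Presburger sets, so any ball
contains infinitely many points with the same fiber. Now apply (I).

For the inductive step, consider a box $U\times B\sq K^n\times K$. For
$z\in U$, let $r(z)$ be the least level of a ball $B'\sq B$ on which
$y\mapsto X_{z,y}$ is constant. By induction, we can shrink $U$ to make $r$
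constant. There are finitely many subballs of $B$ of level $r$. Using the
inductive hypothesis once for each, we can shrink $U$ so that one ball $B'$
works for all $z\in U$. Finally, fix $y_0\in B'$, and shrink $U$ to make
$X_{z,y_0}$ constant.
\end{proof}

\begin{Lemma}\label{count}
Let $(E_i)_{i\in\N}$ be a definable family of equivalence relations on $K^n$,
each with finitely many classes. Then there is $C$ such that
$|K^n/E_i|\leq q^{C(i+1)}$ for all $i$.
\end{Lemma}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. For $a\in K^{n-1}$, let
$I_i(a)$ be the set of $E_i$-classes that meet the line $\{a\}\times K$. Let
$E_i'$ be the relation $I_i(a)=I_i(a')$. It is definable uniformly in $i$, and
has finitely many classes.

The relation $E_i$ partitions the line over $a$, which we identify with $K$,
into finitely many definable pieces. Let $T$ be the finite set of points which
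are not interior to their piece. Say that $h\in\N$ \emph{resolves} $(a,i)$ if
\begin{itemize}
\item the points of $T$ lie in distinct subballs of $B(0,-h)$ of level $h$;
\item each piece with interior contains a subball of $B(0,-h)$ of level $h$.
\end{itemize}
All sufficiently large $h$ resolve $(a,i)$. If $h$ does, then
$|I_i(a)|\leq2q^{2h}$.

Let $h(i)$ be the least $h$ such that every $E'_i$-class contains some $a$ for
which $h$ resolves $(a,i)$. Then
\[ |K^n/E_i|\leq 2q^{2h(i)}\,|K^{n-1}/E_i'|. \]
The function $h$ is definable, so it grows at most linearly by Fact~\ref{MV}.
The lemma follows by induction.
\end{proof}

We use this in the following form. Suppose $(Y_a)$ and $(A_i)_{i\in\N}$ are
definable families, and each collection $\{Y_a:a\in A_i\}$ is finite. Then this
collection has at most $q^{C(i+1)}$ members, for some $C$. Integer parameters
cause no trouble, since they can be coded as valuations of field elements.

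\begin{Lemma}\label{thin}
Let $(Y_a)$ be a definable family of clopen subsets of $\Oo$, and let
$(A_i)_{i\geq1}$ be a definable family of non-empty sets of parameters. Suppose
that $Y_a$ is $i$-dense in $\Oo$ whenever $a\in A_i$. Then there are no $c$ and
$\theta<1$ such that $\lambda(Y_a)\leq c\theta^i$ for all $i$ and all
$a\in A_i$.
\end{Lemma}

\begin{proof}
Suppose $c$ and $\theta$ exist. Let $m(i)$ be least such that some $Y_a$ with
$a\in A_i$ is a union of balls of level $m(i)$. Discard the other parameters
from $A_i$. Then $\{Y_a:a\in A_i\}$ is finite, so it has at most $q^{C(i+1)}$
members. Choose $k$ with $q^C\theta^k<1$, and let
\[ W_i=\bigcup_{a\in A_i}(Y_a)^k\sq\Oo^k. \]
Then $\lambda(W_i)\leq q^{C(i+1)}c^k\theta^{ki}$, which tends to $0$.

By Lemma~\ref{constant}, there is a box $U\sq\Oo^k$ on which $\{i:z\in W_i\}$
is independent of $z$. For large $i$, the set $W_i$ meets $U$ by $i$-density.
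Therefore it contains $U$, a contradiction.
\end{proof}

\subsection{Stabilizers of patterns}

\begin{Lemma}\label{pattern}
For any definable family of subsets of $K$, there is $N\geq1$ with the
following property. Suppose a member $X$ of the family is a union of balls of
level $m$, and contains no ball of level $m-1$. Then $X$ is not $N$-dense in
any ball of level at most $m-N$.
\end{Lemma}

\begin{proof}
We may assume the family is closed under invertible affine maps. Suppose that
no $N$ works. Fix $i\geq1$, and let $r=2^{q^i}$. Take $X$, $m$ and a ball $B$
witnessing failure for $N=ri$.

Let $G$ be the group $B(0,m-i)$. The \emph{pattern} at a point $x\in X$ is the
set $P(x)=(X-x)\cap G$. It is a union of balls of level $m$, so there are at
most $r$ patterns. Partition $X$ accordingly as $Y_1\cup\cdots\cup Y_r$, with
some pieces possibly empty. Each $Y_s$ is a union of balls of level $m$.

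Some $Y_s$ is $i$-dense in a ball of level at most $m-i$. Otherwise, we could
start from $B$ and descend $i$ levels at a time, avoiding $Y_1,\ldots,Y_r$ in
turn, and reach an $N$-th descendant of $B$ that misses $X$. After an affine
change of coordinates, we may assume that this ball is $\Oo$, so that
$m\geq i$. Let $Y=Y_s\cap\Oo$, and let $P$ be the pattern at the points of $Y$.

Consider the stabilizer $H=\{g\in G:P+g=P\}$. If $x,y\in Y$ lie in the same
coset of $G$, then $P(y)=P(x)-(y-x)$, and so $y-x\in H$. Therefore
\[ \lambda(Y)\leq[G:H]^{-1}. \]
Since $H\supseteq B(0,m)$, we can write $[G:H]=p^j$. Then
\[ B(0,m-i+ej)=p^jG\sq H\sq P, \]
where the last inclusion holds because $0\in P$. But $P$ does not contain
$B(0,m-1)$. So $ej\geq i$, and $\lambda(Y)\leq p^{-i/e}$.

Now let $A_i$ be the set of all triples $(X,m,x_0)$ with these properties: $X$
and $m$ are as in the statement, $m\geq i$, $x_0\in X$, and the set
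$\{x\in\Oo\cap X:P(x)=P(x_0)\}$ is $i$-dense in $\Oo$. These conditions are
definable uniformly in $i$. We have shown that $A_i$ is non-empty, and the
measure estimate applies to each of its elements. This contradicts
Lemma~\ref{thin}.
\end{proof}

\begin{Prop}\label{porous}
For any definable family of subsets of $K$, there is $N\geq1$ such that no
member of the family splits all the $N$-th descendants of a ball.
\end{Prop}

\begin{proof}
We may assume the family is closed under complements and invertible affine
maps. Suppose that no $N$ works. We claim that for each $j\geq1$ there is a
member $X$ such that
\begin{itemize}
\item[(a)] $X$ splits every subball of $\Oo$ of level $2j$;
\item[(b)] $X$ has interior in every subball of $\Oo$ of level $j$.
\end{itemize}
Indeed, take $X$ splitting all $3j$-th descendants of a ball $B_0$. If $X$ has
interior in each $j$-th descendant of $B_0$, rescale $B_0$ to $\Oo$. If not,
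then $X\cap B_1$ is finite for some $j$-th descendant $B_1$. In this case,
replace $X$ by its complement, and rescale $B_1$ to $\Oo$.

Let $X$ satisfy (a) and (b). For each ball $B\sq\Oo$ of level $j$, let $m(B)$
be the least level of a ball contained in $X\cap B$. Let $Y_B$ be the union of
the balls of level $m(B)$ contained in $X\cap B$. Then $m(B)>2j$ by (a), and
$Y_B$ contains no ball of level $m(B)-1$.

The sets $Y_B$ form a definable family as $X$, $j$ and $B$ vary. Let $N_1$ be
given by Lemma~\ref{pattern} for this family. Every ball of level at most
$2j-N_1$ has an $N_1$-th descendant disjoint from $Y_B$. Hence
\[ \lambda(Y_B)\leq(1-q^{-N_1})^{\lfloor j/N_1\rfloor}\lambda(B). \]
So $\bigcup_BY_B$ is clopen, is $j$-dense in $\Oo$, and has measure at most
$(1-q^{-N_1})^{\lfloor j/N_1\rfloor}$. This contradicts Lemma~\ref{thin}.
\end{proof}

\subsection{Crowded sets}

For $X\sq K$ and $m\in\N$, let $S_m(X)$ be the union of the subballs of $\Oo$
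of level $m$ that are split by $X$. These sets decrease with $m$.

\begin{Def}
The set $X$ is \emph{$(d,m)$-crowded} if every block of $d$ consecutive
integers in $[0,m)$ contains $v(x-y)$ for some $x,y\in S_m(X)$.
\end{Def}

In other words, the tree of split balls branches with bounded gaps. Note that
a $(d,m+1)$-crowded set is $(d,m)$-crowded.

\begin{Prop}\label{crowded}
Let $(X_a)$ be a definable family of subsets of $K$, and let $d\geq1$. Then
there is $m$ such that no $X_a$ is $(d,m)$-crowded.
\end{Prop}

\begin{proof}
Let $A_m$ be the set of $a$ such that $X_a$ is $(d,m)$-crowded, and suppose
that every $A_m$ is non-empty. For $k\geq0$, put
\[ W_{k,m}=\bigcup_{a\in A_m}S_m(X_a)^k,\qquad W_k=\bigcap_mW_{k,m}. \]
The sets $W_{k,m}$ are clopen in $\Oo^k$ and decrease with $m$. So $W_k$ is
compact and definable.

By Proposition~\ref{porous}, there are $c$ and $\theta<1$ such that
$\lambda(S_m(X_a))\leq c\theta^m$ for all $a$ and $m$. By Lemma~\ref{count},
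there are at most $q^{C(m+1)}$ different sets $S_m(X_a)$ for each $m$. It
follows that $\lambda(W_k)=0$ once $q^C\theta^k<1$.

We get a contradiction by showing that every $W_k$ has interior. The set $W_0$
is the one-point space. Suppose $W_k$ has interior, and let $z\in W_k$. For
each $m$, the fiber of $W_{k+1,m}$ over $z$ contains $S_m(X_a)$ for some
$a\in A_m$. Let $J\sq\N$ be a block of $d$ consecutive integers. For all large
$m$, this fiber contains $x,y$ with $v(x-y)\in J$. By compactness, so does the
fiber of $W_{k+1}$ over $z$. As $J$ is arbitrary, that fiber is infinite, and
by (I) it contains a ball.

Thus $W_k$ is covered by the countably many closed sets
$\{z:\{z\}\times B\sq W_{k+1}\}$, where $B$ ranges over balls. One of them has
interior, and hence so does $W_{k+1}$.
\end{proof}

\section{Proof of the classification}\label{sec:main}

\subsection{Passing to the monster model}

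We continue to assume (P) and (I). Let $\M\succ\K$ be a monster model, with
value group $\Gamma$. The following statements hold in $\K$, and are
first-order for each formula, so they hold in $\M$.
\begin{itemize}
\item A non-empty definable subset of $\Gamma$ has a least element if it is
bounded below, and a greatest element if it is bounded above.
\item If a definable set splits subballs of a ball $B$ of arbitrarily large
level, then it splits all the balls around some point of $B$.
\end{itemize}
(The second holds in $\K$ because balls are compact.)

Let $a$ be a finite tuple from $\M$. In this subsection, ``$a$-definable''
means definable over $K$, $a$ and $\Gamma$. Say that $a$ is \emph{good} if
every $a$-definable subset of $\Gamma$ is Presburger. The empty tuple is good
by Fact~\ref{MV}.

\begin{Rmk}\label{finite-family}
Suppose an $a$-definable family of subsets of $\Gamma$ has only finitely many
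distinct members. Then each member is $a$-definable, since finitely many
elements of $\Gamma$ suffice to tell the members apart.
\end{Rmk}

\begin{Lemma}\label{width}
Let $a$ be good, let $X\sq\M$ be $a$-definable, and let $\delta\in\Gamma$. Then
$X$ splits only finitely many balls of level $\delta$.
\end{Lemma}

\begin{proof}
Suppose not. By saturation, some ball $B(0,\beta)$ contains infinitely many
split balls of level $\delta$. Let $S$ be the union of all the split balls of
level $\delta$ in $B(0,\beta)$. For $T\sq S$, write
\[ \Delta(T)=\{v(x-y):x,y\in T\}\cap[\beta,\delta). \]
A set in which only $r$ values $v(x-y)$ occur for $x\ne y$ has at most $q^r$
elements. So if $\varepsilon\leq\delta$ and $\Delta(S)$ has finitely many
elements below $\varepsilon$, then $S$ meets finitely many balls of level
$\varepsilon$. In particular, $\Delta(S)$ is infinite.

As $a$ is good, $\Delta(S)$ is Presburger. Hence there is $\varepsilon$ such
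that $\Delta(S)$ has finitely many elements below $\varepsilon$, and infinitely
many in $\varepsilon+\N$. In particular $\delta>\varepsilon+\N$. The set $S$
meets finitely many balls $B$ of level $\varepsilon$, and for one of them,
$\Delta(S\cap B)$ has infinitely many elements in $\varepsilon+\N$. By
Remark~\ref{finite-family}, $\Delta(S\cap B)$ is Presburger. So for some
$d\in\N$, it meets every block of $d$ consecutive elements of $\varepsilon+\N$.

An affine map taking $B$ to $B(0,0)$ now takes $X$ to a set which is
$(d,m)$-crowded for every $m\in\N$. This set belongs to a family defined over
$K$. Since $\K\prec\M$, we contradict Proposition~\ref{crowded}.
\end{proof}

\begin{Lemma}\label{all-good}
Every finite tuple is good.
\end{Lemma}

\begin{proof}
Suppose $a$ is good and $b\in\M$. An $ab$-definable subset of $\Gamma$ is the
fiber $X_b$ of an $a$-definable set $X\sq\M\times\Gamma$. Call a ball
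\emph{mixed} if it is split by $X^\gamma=\{x:(x,\gamma)\in X\}$ for some
$\gamma$. Equivalently, $x\mapsto X_x$ is not constant on the ball.

Fix $\delta\in\Gamma$. For each mixed ball $B$ of level $\delta$, choose such a
$\gamma=\gamma(B)$ of least absolute value, taking the positive one in case of
a tie. The union of the sets $B\cap X^{\gamma(B)}$ is $a$-definable, and splits
every mixed ball of level $\delta$. By Lemma~\ref{width}, there are finitely
many such balls. By saturation, their number is bounded by some $r$ independent
of $\delta$.

There are three cases.
\begin{itemize}
\item No ball around $b$ is mixed. Then $X_x$ is independent of $x\in\M$.
\item Every ball around $b$ is mixed. At most $r$ points have this property.
\item There is a greatest $\delta$ such that $B(b,\delta)$ is mixed. Then $b$
lies in an unmixed child of a mixed ball of level $\delta$, and there are at
most $qr$ such children.
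\end{itemize}
In each case, $X_b$ belongs to an $a$-definable family with finitely many
distinct members. By Remark~\ref{finite-family}, it is Presburger. So $ab$ is
good, and the lemma follows by induction.
\end{proof}

\begin{Lemma}\label{centers}
Let $X\sq\M$ be definable. There are a finite set $C\sq\M$ and $N\in\N$ such
that whenever $X$ splits $B(x,\gamma)$, the ball $B(x,\gamma-N)$ meets $C$.
\end{Lemma}

\begin{proof}
By Lemmas~\ref{width} and \ref{all-good}, $X$ splits finitely many balls of
each level. For $\nu\geq0$ in $\Gamma$, let $\mathcal T_\nu$ be the set of
balls having a split $\nu$-th descendant. Any ball containing a member of
$\mathcal T_\nu$ is again a member. Say that a ball is \emph{$\nu$-branching}
if two of its children are in $\mathcal T_\nu$. Let $\Delta_\nu$ be the set of
levels of $\nu$-branching balls. It is Presburger by Lemma~\ref{all-good}.

Suppose $\nu>\N$ and $\Delta_\nu$ is infinite. Then $\Delta_\nu$ contains a
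progression $\delta+d\N$ with $d\geq1$. For each $j\in\N$, we get two split
balls of level $\delta+\nu$ whose points satisfy $v(x-y)=\delta+dj$. So there
are infinitely many split balls of level $\delta+\nu$, a contradiction. By
saturation, it follows that $\Delta_N$ is finite for some $N\in\N$. Hence there
are finitely many $N$-branching balls.

The smallest ball containing two disjoint members of $\mathcal T_N$ is
$N$-branching, and each ball has only $q$ children. So families of pairwise
disjoint members of $\mathcal T_N$ have bounded size. Take such a family
$B_1,\ldots,B_s$ of maximum size. Every member of $\mathcal T_N$ is comparable
to some $B_i$, and the members contained in $B_i$ form a chain.

If this chain has a smallest ball, choose $c_i$ in that ball. Otherwise its
levels are unbounded, and we choose $c_i\in B_i$ such that all balls around
$c_i$ are split. Those balls belong to $\mathcal T_N$, so the chain consists of
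balls around $c_i$. Thus every member of $\mathcal T_N$ meets
$C=\{c_1,\ldots,c_s\}$, as required.
\end{proof}

\begin{Prop}\label{criterion}
If $\K$ satisfies (P) and (I), then $\K$ is $P$-minimal.
\end{Prop}

\begin{proof}
Let $X\sq\M$ be definable. Take $C$ and $N$ as in Lemma~\ref{centers}, with
$C\neq\emptyset$. Choose $n\geq1$ such that the $n$-th power of every unit lies
in $B(1,N+1)$. For $c\in C$ and a coset $\Lambda$ of $P_n$, let
\[ E=\{x\notin C: x-c\in\Lambda,\text{ and }v(x-c)\geq v(x-c')
   \text{ for all }c'\in C\}. \]
These finitely many semialgebraic sets cover $\M\setminus C$.

Suppose $x,y\in E$ and $v(x-c)=v(y-c)=\delta$. Then $(y-c)/(x-c)$ is the $n$-th
power of a unit, so $y\in B(x,\delta+N+1)$. This ball is not split by $X$,
because $B(x,\delta+1)$ misses $C$. Therefore
\[ X\cap E=\{x\in E:v(x-c)\in\Delta\} \]
for some definable $\Delta\sq\Gamma$. By Lemma~\ref{all-good}, $\Delta$ is
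Presburger. So each $X\cap E$ is semialgebraic, and hence so is $X$.
\end{proof}

\subsection{The main theorems}

We now drop all standing assumptions on $\K$.

\begin{proof}[Proof of Theorem~\ref{second-main}]
The implication (2)$\Rightarrow$(1) holds for any structure. If (4) holds, then
$\K^\circ$ has dp-rank $d$ by Fact~\ref{pmin-dp} and additivity. This gives
(4)$\Rightarrow$(2) and the last sentence of the theorem.

(1)$\Rightarrow$(3): By Proposition~\ref{gaps}, $\K^\circ$ satisfies (P) and
(D). Discrete subsets of $K$ are locally closed, and $v^{-1}(\Delta)$ is open
for any $\Delta\sq\Z$. So any such set definable in $\K$ is definable in
$\K^\circ$. Thus $\K$ satisfies (P) and (D).

(3)$\Rightarrow$(4): Let $F$ be a definable closed subfield of $K$ of least
degree over $\Qp$. Let $\K_F$ be the structure induced on $F$. It satisfies (P)
and (D), and defines no proper closed subfield. By Corollary~\ref{get-N},
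applied over $F$, it satisfies (N). Let $\mathcal F$ be its open core. Then
$\mathcal F$ satisfies (P), and satisfies (I) by Proposition~\ref{core}. By
Proposition~\ref{criterion}, $\mathcal F$ is $P$-minimal.

A basis of $K$ over $F$ gives definable homeomorphisms $K^n\cong F^{dn}$. These
match the closed $\K$-definable sets with the closed $\K_F$-definable sets. It
follows that every $\K^\circ$-definable set corresponds to an
$\mathcal F$-definable set. Conversely, every $\mathcal F$-definable set is
constructible by Proposition~\ref{core}, so it corresponds to a
$\K^\circ$-definable set.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{first-main}]
A reduct of a strong structure is strong, and $\Qp$ has no proper closed
subfield. Apply Theorem~\ref{second-main}.
\end{proof}

\begin{proof}[Proof of the first assertion of Theorem~\ref{third-main}]
A strong expansion of $\Qp$ satisfies (P) and (N), by Proposition~\ref{gaps}
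and Corollary~\ref{get-N}. If no definable set is dense and codense in a ball,
then every definable set with empty interior is nowhere dense. So (I) holds,
and Proposition~\ref{criterion} applies.
\end{proof}

\begin{Rmk}\label{dp-min}
A dp-minimal expansion of $K$ satisfies (P) by Proposition~\ref{gaps}. It
satisfies (I) because its definable subsets of $K$ are semialgebraic \cite{SW}.
So it is $P$-minimal.
\end{Rmk}

\section{An example of dp-rank 2}\label{sec:example}

It remains to prove the second assertion of Theorem~\ref{third-main}. The idea
of keeping only a truncation of a derivation is due to Johnson \cite{J}, who
used it to build an algebraically closed field of dp-rank 2 whose canonical
topology is not a V-topology.

Fix a non-zero derivation $\partial$ on $\Qp$. (One exists because $\Qp$ is
transcendental over $\mathbb Q$.) Its graph is a $\mathbb Q$-subspace of
$\Qp^2$ containing a $\Qp$-basis, so it is dense. In particular, $R$ is dense
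and codense in $\Zp$.

From now on, $\M$ is a monster model of the \emph{pure} field $\Qp$. For a
tuple $a$, let $F_a$ be the relative algebraic closure of $\mathbb Q(a)$ in
$\M$. Let $w$ be the coarsening of $v$ with maximal ideal
$\mm=\bigcap_{n\in\N}B(0,n)$. It is henselian of residue characteristic $0$,
and we extend it uniquely to $\M^{\mathrm{alg}}$.

A derivation $D$ from a subfield of $\M^{\mathrm{alg}}$ into
$\M^{\mathrm{alg}}$ is \emph{contracting} if $w(Dx)>w(x)$ for all non-zero $x$
in its domain. Sums of contracting derivations are contracting. By saturation,
if $D:F_a\to\M$ is any derivation, then $tD$ is contracting for all $t$
sufficiently close to $0$.

\begin{Lemma}\label{extend}
For any tuple $a$ and any $b\in\M$, each contracting derivation $D:F_a\to\M$
extends to a contracting derivation $F_{ab}\to\M$.
\end{Lemma}

\begin{proof}
First, a contracting derivation on a field $E$ stays contracting on
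$E^{\mathrm{alg}}$. Indeed, the valuation ring of the strict henselization
$E^{\mathrm{sh}}$ is a union of localizations of rings generated over that of
$E$ by one element $y$, where $y$ is a root of a monic polynomial $f$ with
integral coefficients and $f'(y)$ is a unit. Differentiating $f(y)=0$ gives
$w(Dy)>0$. So $D$ maps this valuation ring into the maximal ideal. Every
non-zero element of $E^{\mathrm{sh}}$ is a unit times an element of $E$, so $D$
is contracting on $E^{\mathrm{sh}}$. As the residue characteristic is $0$, each
finite extension of $E^{\mathrm{sh}}$ has a basis of radicals whose values are
distinct modulo the value group of $E$. We have $w(D\rho)>w(\rho)$ for each
radical $\rho$, and the claim follows.

Now let $F=F_a$, and assume $b\notin F$. The sets $Dc+(b-c)\mm$ for $c\in F$
form a chain: if $w(b-c)\leq w(b-c')$, then $D(c-c')\in(b-c)\mm$. They are
type-definable, so they have a common point in $\M$. Extend $D$ by taking this
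point as $Db$. Then $w(D(b-c))>w(b-c)$ for all $c\in F$.

The same inequality holds for $c\in F^{\mathrm{alg}}$. To see this, let
$c_0\in F$ be the average of the conjugates of $c$ over $F$. These are also its
conjugates over $\M$, so they are all at the same $w$-distance from $b$. Hence
both $w(b-c_0)$ and $w(c_0-c)$ are at least $w(b-c)$. Now differentiate
$b-c=(b-c_0)+(c_0-c)$.

By factoring polynomials, $D$ is contracting on $F(b)$. By the first paragraph,
it is contracting on $F_{ab}$.
\end{proof}

A \emph{jet} is a pair $(a,da)$, where $a\in\M^n$ and $d:F_a\to\M$ is a
derivation. The jets form a type-definable set: $(a,\dot a)$ is a jet if and
only if $\nabla P(a)\cdot\dot a=0$ for every rational polynomial $P$ vanishing
at $a$.

\begin{Def}
A $\emptyset$-definable set $S\sq\M^n\times\M^n$ is \emph{admissible} if
\[ (a,da)\in S\iff(a,da+Da)\in S \]
for every jet $(a,da)$ and every contracting $D:F_a\to\M$. We write
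$S^\partial=\{x\in\Qp^n:(x,\partial x)\in S\}$.
\end{Def}

\begin{Lemma}\label{fiber}
Let $S\sq\M^{n+1}\times\M^{n+1}$ be admissible, and let $(a,da)$ be a jet with
$a\in\M^n$. Put $S_{a,da}=\{(y,\dot y):(a,y,da,\dot y)\in S\}$. The following
are equivalent:
\begin{enumerate}
\item $S$ contains a jet of the form $(a,b,da,\dot b)$.
\item $S_{a,da}$ has interior, or contains $(b,db)$ for some $b\in F_a$.
\end{enumerate}
\end{Lemma}

\begin{proof}
If $b\notin F_a$, then $(a,b,da,\dot b)$ is a jet for every $\dot b$. This
gives (2)$\Rightarrow$(1).

Assume (1). If $b\in F_a$, then $\dot b=db$ and we are done. Otherwise, let
$F=F_a$, and extend $d$ to $F_{ab}$ by $db=\dot b$. Choose a transcendence
basis $a_1,\ldots,a_r$ of $F$ among the coordinates of $a$. Take a contracting
derivation $D$ on $F_{ab}$ such that $Da_1,\ldots,Da_r$ are algebraically
independent over $F(b,da)$. A linear combination of the partial derivatives
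with small generic coefficients will do. Put $d'=d+D$.

The elements $d'a_1,\ldots,d'a_r$ are algebraically independent over $F(b)$,
and they generate $F(d'a)$ over $F$. So $b$ is transcendental over $F(d'a)$. By
admissibility, $(b,d'b)\in S_{a,d'a}$. Hence $S_{a,d'a}$ has infinite
projection to the first coordinate, and contains a point $(b',\dot b')$ with
$b'$ transcendental over $F(da)$. The tuple $(a,b',d'a,\dot b')$ is a jet in
$S$.

By Lemma~\ref{extend}, $-D|_F$ extends to a contracting derivation on
$F_{ab'}$. We can add to it any sufficiently small multiple of the
$F$-derivation sending $b'$ to $1$. By admissibility, $S_{a,da}$ therefore has
an infinite fiber over $b'$. As $b'$ is transcendental over $F(da)$, the
semialgebraic set $S_{a,da}\sq\M^2$ has dimension 2, and so has interior.
\end{proof}

\begin{Prop}\label{QE}
Every $\emptyset$-definable set in $(\Qp,+,\cdot,R)$ has the form $S^\partial$
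for some admissible $S$.
\end{Prop}

\begin{proof}
Sets of this form are closed under Boolean operations, permuting variables and
adding dummy variables. They include the sets $\emptyset$-definable in the pure
field. They also include $R$, because $v(x)\geq0$ implies $Dx\in\mm$ for
contracting $D$. It remains to consider projections.

Let $S$ be as in Lemma~\ref{fiber}. Condition (1) there is type-definable in
$(a,da)$. Condition (2) is a disjunction of formulas, since for $b\in F_a$ one
computes $db$ from $(a,b,da)$ by differentiating a minimal polynomial. By
compactness, there is a $\emptyset$-definable set $S'$ which contains a jet if
and only if that jet satisfies these conditions.

By (1) and Lemma~\ref{extend}, $S'$ is admissible. By (1), $(S')^\partial$
contains the projection of $S^\partial$. The reverse inclusion follows from
(2), because the graph of $\partial$ is dense in $\Qp^2$, and $F_x\sq\Qp$ for
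$x\in\Qp^n$.
\end{proof}

\begin{proof}[Proof of the second assertion of Theorem~\ref{third-main}]
By Proposition~\ref{QE}, each formula $\phi(x,y)$ of $(\Qp,+,\cdot,R)$ is
equivalent to $\psi(x,\partial x,y,\partial y)$ for some formula $\psi$ in the
language of rings. Suppose there is an ict-pattern of depth 3 in one variable.
Applying $x\mapsto(x,\partial x)$ to its finite fragments, we get an
ict-pattern of depth 3 in two variables in the pure field. This is impossible,
as $\Qp^2$ has dp-rank 2 by Fact~\ref{pmin-dp}.

So the dp-rank is at most 2. It is not 1, by \cite{SW}, because $R$ is not
semialgebraic.
\end{proof}

\end{document}
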